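\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Norm}[1]{\left\|#1\right\|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fag}{\widehat f^{\,\mathrm{ag}}_{\cT}}
\newcommand{\fhalf}{\widehat f^{\,\mathrm{half}}_{\cT}}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{Theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{Definition}[lemma]{Definition}

\title{Optimal oracle inequalities for aggregated hold-out with the Huber loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

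\begin{document}
\maketitle

\begin{abstract}
Aggregated hold-out (Agghoo) splits the data several times, selects one of $K$ estimators on each split and returns the mean of the winners. Maillard proved an oracle inequality for this method in sparse linear regression with the Huber loss of parameter $c$, for sub-exponential designs. This article extends it to arbitrary learning rules and to designs with only $q>2$ moments. The remainder $c^2\log(K\vee n)/n$ is replaced by one whose main term is $v\log (K)/n$, where $v\le c^2$ is the variance of the clipped noise. We then ask whether averaging can bring the leading constant down to $1$. For Agghoo it cannot: when a fixed fraction of the data is used for validation, our tradeoff between leading constant and main remainder term is optimal, whatever the splits. However, if each validation set is cut in two and both winners are kept, the leading constant is exactly $1$, with a remainder of order $\log(K)/n$, provided the excess risk of the oracle is below a threshold.
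\end{abstract}

\section{Introduction}

In regression, a predictor $t$ is judged by the average loss $\phi(Y-t(X))$ it incurs on a new observation. When the noise has heavy tails, $\phi$ is often taken to be Huber's loss \cite{Huber}, which is quadratic on an interval $[-c,c]$ and affine outside it. In high dimension, $t$ is typically fitted by a sparse method such as the Lasso. This produces a list of $K$ candidates, one for each value of a hyperparameter. An \emph{oracle inequality} states that a data-driven choice does nearly as well as the best candidate, called the oracle.

For the hold-out, such inequalities are classical when the loss is bounded \cite{Massart}. Mitchell and van de Geer \cite{MvdG} allow unbounded losses under a margin condition, conditionally on the training set. Their remainder grows with the scale of the losses, and is slower than $\log (K)/n$ when their envelope has power tails. For the cross-validated Lasso, see \cite{LecueMitchell,ChatterjeeJafarov,CLC}. Aggregated hold-out (Agghoo) was defined and analysed by Maillard, Arlot and Lerasle \cite{MAL}. The result closest to ours, and the best we know of for Agghoo with the Huber loss, is Maillard's \cite[Theorem 3.2]{Maillard}. For sparse linear estimators and a sub-exponential design, it has leading constant $\frac{1+\theta}{1-\theta}$ and a remainder of order $c^2\log(K\vee n)/(\theta n)$. As pointed out there, the factor $c^2$ is too large when the noise is small, and the bound does not improve with the number of splits.

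There is good reason to hope that it should. Methods which select one candidate cannot have leading constant $1$ with a remainder below $\sqrt{\log (K)/n}$ \cite{JRT}. For strongly convex losses, methods which average candidates can reach the optimal rate $\log (K)/n$ of \cite{Tsybakov}. Examples are the star algorithm \cite{Audibert}, minimization over a preselected convex hull \cite{LecueMendelson} or set of midpoints \cite{KRV}, $Q$-aggregation \cite{LecueRigollet} and, in expectation, exponential weights \cite{HRW}. Mendelson \cite{Mendelson} treats heavy-tailed classes for the square loss. Since Agghoo averages, and sometimes beats the oracle in the simulations of \cite{MAL,Maillard}, it is natural to ask whether it belongs to this second group.

The present article has three main results. Theorem \ref{thm_main} improves the oracle inequality of \cite{Maillard}: it needs no sparsity or linearity and only $q>2$ moments, and its main remainder term scales with the noise. Theorem \ref{thm_lower} shows that this term is optimal, and answers the question above in the negative, for every collection of splits. Theorem \ref{thm_sharp} shows that a small change to Agghoo, with no additional training and no tuning parameter, does give leading constant $1$. Like the works just cited, it draws on the gap in Jensen's inequality. We are not aware of an earlier proof that averaging two independently selected candidates makes this gap large enough.

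\section{Setting and Definitions}

Let $D_n=(X_i,Y_i)_{1\le i\le n}$ be i.i.d.\ with distribution $P$ on $\mathcal X\times\R$, and let $(X,Y)\sim P$ be independent of $D_n$. For $c>0$, the Huber loss is
\[ \phi_c(u)=\tfrac{u^2}{2}\,\I_{|u|\le c}+c\bigl(|u|-\tfrac c2\bigr)\I_{|u|>c}. \]
Let $s$ be a measurable function such that $s(x)$ minimizes $u\mapsto E[\phi_c(Y-u)-\phi_c(Y)\mid X=x]$. The excess risk of a predictor $t:\mathcal X\to\R$ is
\[ \ell(t)=E\bigl[\phi_c(Y-t(X))-\phi_c(Y-s(X))\bigr]\in[0,\infty]. \]
It is convex in $t$. We write $\Norm{t}_r=(E|t(X)|^r)^{1/r}$. The symbol $E$ integrates over $(X,Y)$ only, whereas $\E$ and $\Prob$ refer to the data.

\subsection{Learning rules}
A learning rule measurably maps a dataset to a predictor. Fix $K\ge2$ rules $\cA_1,\dots,\cA_K$. The guiding example is sparse linear regression, where $\cA_k$ returns an affine function with at most $k$ non-zero slopes, but we do not assume this. For a training size $n_t$, put $\hat t_k=\cA_k(D_{n_t})$ and
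\[ \ell_*=\min_{1\le k\le K}\ell(\hat t_k),\qquad M=\max_{1\le k,l\le K}\Norm{\hat t_k-\hat t_l}_1 . \]
Thus $\ell_*$ is the excess risk of the oracle and $M$ is the diameter of the list. Both are random.

\subsection{Aggregated hold-out}
\begin{Definition}\label{def_ag}
For disjoint $T,B\subset\{1,\dots,n\}$, let $D_n^T=(X_i,Y_i)_{i\in T}$ and
\[ \widehat f_{T,B}=\cA_{\hat k}(D_n^T),\qquad \hat k=\min\argmin_{1\le k\le K}\sum_{i\in B}\phi_c\bigl(Y_i-\cA_k(D_n^T)(X_i)\bigr). \]
Given subsets $\cT=(T_1,\dots,T_V)$, the Agghoo predictor \cite{MAL} is
\[ \fag=\frac1V\sum_{T\in\cT}\widehat f_{T,T^c}. \]
\end{Definition}

The following variant trains the same estimators and evaluates no additional losses.

\begin{Definition}\label{def_half}
For $T\in\cT$, let $B_T$ and $B_T'$ consist of the $\lfloor|T^c|/2\rfloor$ smallest and the $\lfloor|T^c|/2\rfloor$ largest elements of $T^c$. \emph{Halved Agghoo} is the predictor
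\[ \fhalf=\frac1V\sum_{T\in\cT}\frac{\widehat f_{T,B_T}+\widehat f_{T,B_T'}}{2}. \]
\end{Definition}

\section{Theoretical results}

\subsection{Hypotheses}
The first two hypotheses are taken from \cite{Maillard}, whose names we keep.

\paragraph{(Reg-$\cT$)} The collection $\cT$ is independent of $D_n$, and each of its members has $n_t$ elements, where $1\le n_t<n$. We write $n_v=n-n_t$.

\paragraph{(Lcs)} For some $\eta\in(0,1]$, almost surely, $P\bigl(|Y-s(X)|\le\frac c2\mid X\bigr)\ge\eta$.

\medskip
To measure the size of the noise, let $v\le c^2$ be such that
\[ E\bigl[\min\bigl((Y-s(X))^2,c^2\bigr)\mid X\bigr]\le v\quad\text{a.s.} \]
This is not an assumption, since $v=c^2$ is always admissible. The last hypothesis concerns the design.

\paragraph{(Mom)} There exist $q\in(2,\infty]$ and $b\ge1$ such that, almost surely, the following holds for all $k,l$. The norm $\Norm{\hat t_k-\hat t_l}_2$ is finite, and if it is not zero, $Z=|(\hat t_k-\hat t_l)(X)|/\Norm{\hat t_k-\hat t_l}_2$ satisfies
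\[ EZ^q\le b^{q-2}\ \ \text{if }q<\infty,\qquad EZ^r\le\frac{r!}{2}\,b^{r-2}\ \text{ for all integers } r\ge2\ \ \text{if }q=\infty . \]

\medskip
For affine rules with at most $K$ non-zero slopes, suppose that the $L^q$ norm of every centered $2K$-sparse linear form in $X$ is at most $\kappa\ge1$ times its $L^2$ norm. Then \textbf{(Mom)} holds with $b=(\sqrt2\kappa)^{q/(q-2)}$. This covers multivariate Student designs with more than $q$ degrees of freedom, which are not sub-exponential.

\subsection{Main Theorem}
Set
\[ \Lambda=\log(2K),\qquad p=\min(q,4),\qquad \Gamma=\bigl(Kn_vb^{q-2}\bigr)^{1/q}, \]
with $\Gamma=0$ if $q=\infty$. For $x\in[0,1]$ and $\mu\ge1$, define
\begin{gather*}
\theta_0=\frac b\eta\Bigl(\sqrt{\frac{\Lambda}{n_v}}+\frac{\Gamma}{n_v}\Bigr),\qquad
R(x)=\frac{(v+xc^2)\Lambda}{\eta n_v}+\frac{c^2\Gamma^2}{\eta n_v^2},\\
\pi_\mu=\exp\Bigl(-\frac{\eta^2n_v}{\mu b^2}\Bigr)+\Bigl(\frac{b\Gamma}{\eta n_v}\Bigr)^{q}.
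\end{gather*}
All terms containing $\Gamma$ vanish when $q=\infty$.

\begin{Theorem}\label{thm_main}
Assume \textbf{(Reg-$\cT$)}, \textbf{(Lcs)} and \textbf{(Mom)}. There is a constant $\mu\geq 1$, depending only on $q$, such that for all $\theta\in[\mu\theta_0,1]$,
\begin{equation}\label{eq_main}
\E\bigl[\ell(\fag)\bigr]\le(1+\theta)\,\E[\ell_*]+\frac\mu\theta\,R\Bigl(\bigl(\theta_0/\theta\bigr)^{p-2}\Bigr)+\mu c\,\pi_\mu\,\E[M].
\end{equation}
\end{Theorem}

Theorem \ref{thm_main} is proved in appendix \ref{app_main}. Let us compare it with \cite[Theorem 3.2]{Maillard}. That result concerns sparse affine rules whose intercept minimizes the empirical risk. It assumes that the centered predictions have expected size at most $Ln_t^\alpha$, where we take $\alpha\geq0$. It also assumes that the ratio $\kappa$ of the $\psi_1$ and $L^2$ norms of sparse linear forms satisfies $\kappa\log\kappa\le\nu_0\sqrt{n_v/\log(n_t\vee K)}$. For $\theta<1$ at least a constant times $\sqrt{\alpha+3}\,\nu_0/\eta$, its remainder is
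\begin{equation}\label{eq_old}
54(\alpha+3)\frac{c^2\log(K\vee n_t)}{\theta\eta n_v}+\frac{7\mu_1Lc\log K}{\theta n_t\sqrt{n_v}},
\end{equation}
with $\mu_1$ numerical. Write $C$ for numerical constants. By \cite[Appendices B.1 and B.2]{Maillard}, these assumptions imply \textbf{(Mom)} with $q=\infty$ and $b\le C\kappa\log\kappa$, and the pointwise bound on $\hat t_k-\hat t_l$ obtained there gives $\E[M]\le8Ln_t^\alpha$. For $\theta\ge C\sqrt{\alpha+3}\,\nu_0/\eta$ we therefore have $\theta\ge\mu\theta_0$ and $\pi_\mu\le n_t^{-\alpha-3}$. The remainder in \eqref{eq_main} is then at most
\[ C\,\frac{c^2\log K}{\theta\eta n_v}+\frac{CLc}{n_t^3}. \]
So Theorem \ref{thm_main} contains the earlier theorem, up to numerical constants. Besides removing $\alpha$ and $\log n_t$ from the first term of \eqref{eq_old}, it goes further in three directions.

First, it adapts to the noise. If $q=\infty$ and $b$ is bounded, the second term of \eqref{eq_main} is of order
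\[ \frac{v\log K}{\theta\eta n_v}+\frac{c^2\log^2K}{\theta^3\eta^3n_v^2}. \]
For Gaussian noise of variance $\sigma^2$, one can take $v/\eta$ of order $\min(\sigma^2,c\sigma)$. This is the scaling of the minimax lower bound in \cite[Proposition 2.2]{Maillard}, which \eqref{eq_old} misses when $\sigma\ll c$.

Second, it allows heavy-tailed designs. For fixed $b$, the term $\Gamma^2/n_v^2$ is $O(1/n_v)$ as long as $K\le n_v^{q/2-1}$. Four moments thus suffice for $K\le n_v$, and the last term of \eqref{eq_main} is then $O(c\,\E[M]/n_v^2)$ for fixed $\eta$.

Third, when $q=\infty$, the diameter $M$ may be exponentially large in $\eta^2n_v/b^2$.

The terms involving $M$ and $\Gamma$ cannot be dropped. The second example below uses rare spikes, as does a lower bound for the hold-out in \cite[Section 5.2]{MvdG}.

\begin{proposition}\label{prop_terms}
In each case below there are a distribution and affine rules such that $\ell_*=0$ and the stated bound holds for every $\cT$ satisfying \textbf{(Reg-$\cT$)}.
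\begin{enumerate}
\item For any $b>1$ and any prescribed value of $M>0$, with $K=2$, $\eta=1$ and $q=\infty$:
\[ \E[\ell(\fag)]\ge cM(1-b^{-2})^{n_v}-c^2/2 . \]
\item For any $q\in(2,\infty)$ and $K$ such that $h=((K-1)n_v)^{1/q}$ lies in $[8\sqrt{n_v},n_v]$, with $\eta=\frac12$ and $b^{q-2}=3^q$:
\[ \E[\ell(\fag)]\ge 10^{-4}\,c^2h^2/n_v^2 . \]
\end{enumerate}
\end{proposition}

In the second case $h$ is of order $\Gamma$. Hence the exponent $q/2-1$ above is the best possible. Proposition \ref{prop_terms} is proved in appendix \ref{app_terms}.

\subsection{Gaussian design}
For Gaussian covariates, no assumption on the size of the estimators is needed.

\begin{corollary}\label{cor_gauss}
Assume \textbf{(Reg-$\cT$)} and \textbf{(Lcs)}. Suppose that $X$ is a Gaussian vector, that $Y\in L^{1+u}$ for some $u\in(0,1]$, and that the rules return affine functions. There is $\mu$, depending only on $u$, such that for all $\theta\in\bigl[\frac\mu\eta\sqrt{\Lambda/n_v},1\bigr]$ and $y_0\in\R$,
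\begin{align*}
\E\bigl[\ell(\fag)\bigr]\le{}&(1+\theta)\E[\ell_*]+\frac{\mu\Lambda}{\theta\eta n_v}\Bigl(v+\frac{c^2\Lambda}{\theta^2\eta^2n_v}\Bigr)\\
&+\mu c\bigl(c+\Norm{Y-y_0}_{L^{1+u}}\bigr)e^{-\eta^2n_v/\mu}.
\end{align*}
\end{corollary}

The corresponding result \cite[Corollary 3.3]{Maillard} is limited to the Lasso indexed by its zero-norm, and its bound on $K$ depends on the dimension. Corollary \ref{cor_gauss}, proved in appendix \ref{app_gauss}, applies to any method and any grid of hyperparameters, in any dimension.

\subsection{Effect of $V$}
The proof of Theorem \ref{thm_main} uses the averaging step only through Jensen's inequality. One might expect a finer argument to give $\theta=0$, at least for large $V$. This is false.

\begin{Theorem}\label{thm_lower}
For every $\lambda\ge1$ there is $\mu\ge1$ with the following property. Let $n_v\le n_t\le\lambda n_v$ and $K=2^d$ with $d\ge1$. Suppose either that $\eta=1$ and $0<v\le c^2/4$, or that $\eta\le\frac12$ and $v=c^2$. Put $A=\sqrt{vd/(\eta n_v)}$ and let $\mu A\le\rho\le\frac12\sqrt{v\eta}$.

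Then there are a distribution on $\R^{2d}\times\R$ with parameters $\eta$ and $v$, and $K$ linear rules satisfying \textbf{(Mom)} with $q=\infty$ and $b=\mu\sqrt d$, such that $M\le2c$, $\ell_*\le\rho^2/2$ and
\begin{equation}\label{eq_lower}
\E\bigl[\ell(\fag)\bigr]\ge\E[\ell_*]+\frac{\rho A}{\mu}
\end{equation}
for every $V$ and every $\cT$ satisfying \textbf{(Reg-$\cT$)}.
\end{Theorem}

For fixed $\rho$, $d$, $v$ and $\eta$, the gap in \eqref{eq_lower} is of order $n^{-1/2}$. More precisely, let $\frac{2}{\mu\eta}\sqrt{d/n_v}\le\theta\le\mu^{-2}$ and choose $\rho=A/(\mu\theta)$. Then
\[ \E\bigl[\ell(\fag)\bigr]\ge(1+\theta)\E[\ell_*]+\frac{1}{2\mu^2}\cdot\frac{v\log_2K}{\theta\eta n_v}. \]
The main remainder term of Theorem \ref{thm_main} is therefore optimal in $v$, $\eta$, $K$, $n_v$ and $\theta$ simultaneously.

The proof, in appendix \ref{app_lower}, uses rules which slightly shrink the candidates that fit their training set well. The amount is chosen so that nearly every split selects the candidate that best fits the \emph{whole} sample. The selected predictors then nearly coincide, and averaging gains too little.

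\subsection{Halving the validation sets}
This obstruction arises because the validation data of one split are training data for another. The two predictors which halved Agghoo selects on a given split are, instead, independent given the training set.

\begin{Theorem}\label{thm_sharp}
Assume \textbf{(Reg-$\cT$)}, \textbf{(Lcs)} and \textbf{(Mom)}, and let $x_0=\min\bigl(1,\theta_0^2+\frac{b^2}{\eta c^2}\E[\ell_*]\bigr)$. There is a constant $\mu\ge1$, depending only on $q$, such that if $\mu\theta_0\le1$,
\begin{equation}\label{eq_sharp}
\E\bigl[\ell(\fhalf)\bigr]\le\E[\ell_*]+\mu R\bigl(x_0^{1-2/p}\bigr)+\mu\theta_0\,\E\Bigl[\ell_*\,\I_{\ell_*>\eta c^2/(\mu b^2)}\Bigr]+\mu c\,\pi_\mu\,\E[M].
\end{equation}
\end{Theorem}

Theorem \ref{thm_sharp} is proved in appendix \ref{app_sharp}. It holds for every $V\geq1$. For $q=\infty$ and $\ell_*\le\eta c^2/(\mu b^2)$, it gives
\[ \E\bigl[\ell(\fhalf)\bigr]\le\E[\ell_*]+2\mu\frac{c^2\log(2K)}{\eta n_v}+\mu c\,\pi_\mu\,\E[M]. \]
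For fixed $b$ and $\eta$, this threshold on $\ell_*$ does not depend on $n$. In the examples of Theorem \ref{thm_lower} with $\rho$ small and fixed, halved Agghoo is thus within $O(n^{-1})$ of the oracle, while Agghoo stays at distance of order $n^{-1/2}$.

The gain from averaging two hold-out predictors was bounded below by their squared distance in \cite[Proposition 3.9]{Maillard}. That distance is hard to estimate, but we do not need to: it also bounds the error made in selecting them, and the two effects offset each other.

The third term of \eqref{eq_sharp} reflects the fact that $\phi_c$ is affine far from the origin. No method of averaging avoids it.

\begin{proposition}\label{prop_affine}
Let $\cA_1\equiv c$ and $\cA_2\equiv-c$. For any convex combination $\hat f$ of them with data-dependent weights, there is a distribution with $\eta=b=1$ and $c^2\le\ell_*\le\frac32c^2$ such that $\E[\ell(\hat f)]\ge\ell_*+c^2/(8\sqrt n)$.
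\end{proposition}

\begin{proof}
Let $\delta=1/(4\sqrt n)$, $X\in\{-1,1\}$ with $EX=\pm\delta$, and $Y=s(X)=2cX$. A constant $u\in[-c,c]$ has $\ell(u)=\frac32c^2-cu\,EX$. The mean of $\E[\ell(\hat f)]-\ell_*$ over the two signs is thus at least $c^2\delta(1-\mathrm{TV})$, where $\mathrm{TV}$ is the total variation distance between the two laws of $D_n$. Their Kullback--Leibler divergence is $n\delta\log\frac{1+\delta}{1-\delta}\le4n\delta^2$, so $\mathrm{TV}\le\frac12$ by Pinsker's inequality.
\end{proof}

\section{Conclusion}
With the Huber loss, Agghoo satisfies an oracle inequality for arbitrary learning rules under $q>2$ moments. Its main remainder term is $v\log(K)/(\theta\eta n_v)$, and no choice of splits improves this in the worst case. Halving the validation sets removes both the factor $1+\theta$ and the factor $1/\theta$ when the oracle is accurate.

Some questions remain. Theorem \ref{thm_lower} assumes that $n_v$ is proportional to $n$. Its rules are built for the purpose and have no fitted intercept, so it does not exclude a better bound for a particular method such as the Lasso. Finally, we have not optimized the constants, and we do not know whether the lower-order term $(\theta_0/\theta)^{p-2}c^2$ can be reduced.

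\appendix

\section{Proof of Theorem \ref{thm_main}}\label{app_main}
By convexity of $\ell$ and \textbf{(Reg-$\cT$)}, it is enough to treat a single fixed training set $T$. We work conditionally on $D_n^T$, so that the candidates $t_k=\cA_k(D_n^T)$ are fixed, and integrate at the end. We may assume $\ell_*<\infty$. All $\ell(t_k)$ are then finite, since $\phi_c$ is $c$-Lipschitz. Let $t_*$ be a candidate with $\ell(t_*)=\ell_*$.

Write $m=n_v$, $\beta=1-2/p\in(0,\frac12]$ and $\gamma(t)(x,y)=\phi_c(y-t(x))$. The operator $P$ is the expectation over $(X,Y)$, and $P_B$ is the empirical mean over $B\subset T^c$. The letter $C$ denotes constants which depend only on $q$ and may change from line to line.

To a pair $(t,t')$ of candidates we attach
\begin{gather*}
\Delta=t-t',\qquad S=\ell(t)+\ell(t'),\qquad z=\frac{b^2S}{\eta c^2},\qquad\sigma_z^2=v+c^2\min(z,1)^\beta,\\
J=\frac S2-\ell\Bigl(\frac{t+t'}2\Bigr)\ge0,\qquad D_B=(P-P_B)\bigl(\gamma(t)-\gamma(t')\bigr).
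\end{gather*}
If $\Norm\Delta_2=0$, then $D_B=J=0$ almost surely and all bounds on these quantities below are trivial.

\subsection{A few lemmas}
The first lemma is from \cite[Appendix B.3]{Maillard}. We recall its proof.

\begin{lemma}\label{lem_curv}
Let $g(u)=E[\phi_c(Y-u)-\phi_c(Y-s(X))\mid X]$. Almost surely, $g$ is $\eta$-strongly convex on $I=[s(X)-\frac c2,s(X)+\frac c2]$. Moreover, $g(u)\ge\frac\eta2(u-s(X))^2$ on $I$ and $g(u)\ge\frac{\eta c}4|u-s(X)|$ outside $I$.
\end{lemma}
\begin{proof}
For $u<u'$ in $I$, \textbf{(Lcs)} gives
\[ g'(u')-g'(u)=\int_u^{u'}P(|Y-w|\le c\mid X)\,dw\ge\eta(u'-u). \]
Since $g$ and $g'$ vanish at $s(X)$, the bound on $I$ follows. The bound outside $I$ follows from it by convexity.
\end{proof}

\begin{lemma}\label{lem_pair}
Let $(t,t')$ be candidates with $\Norm\Delta_2>0$, and let $W=(\gamma(t)-\gamma(t'))/\Norm\Delta_2$.
\begin{enumerate}
\item $\Norm\Delta_2\le Cb\Norm\Delta_1$ and $\Norm\Delta_2\le C\sqrt{S/\eta}\,(1+\sqrt z)$.
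\item There is $z_0\in(0,1]$, depending only on $q$, such that $z\le z_0$ implies $J\ge\frac\eta{16}\Norm\Delta_2^2$.
\item $PW^2\le C\sigma_z^2$. If $q<\infty$, then $P|W|^q\le c^qb^{q-2}$. If $q=\infty$, then $P|W|^r\le Cr!\,\sigma_z^2(2cb)^{r-2}$ for all integers $r\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z=|\Delta|/\Norm\Delta_2$. We have $PZ^p\le12b^{p-2}$. For $4<q<\infty$ this follows from H\"older's inequality and $PZ^2=1$, and otherwise directly from \textbf{(Mom)}. By H\"older's inequality again, for any function $0\le\xi\le1$,
\begin{equation}\label{eq_holder}
P(Z^2\xi)\le(PZ^p)^{2/p}(P\xi)^\beta\le12\,(b^2P\xi)^\beta .
\end{equation}
Let $C_0=24^{1/(p-2)}$. Since $Z^2\le C_0bZ+Z^p/(C_0b)^{p-2}$, any event $F$ satisfies
\begin{equation}\label{eq_trunc}
P(Z^2\I_F)\le C_0b\,P(Z\I_F)+\tfrac12 .
\end{equation}
Taking the whole space for $F$ gives the first bound of point 1.

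Now let $G=g(t(X))+g(t'(X))$, so that $PG=S$. Let $\omega=\min\bigl(c,\max(|t-s|,|t'-s|)\bigr)$ and $F=\{\omega>c/2\}$. By Lemma \ref{lem_curv},
\[ \Delta^2\le\frac{4G}\eta\ \text{ on }F^c,\qquad|\Delta|\le\frac{8G}{\eta c}\ \text{ on }F,\qquad\omega^2\le\frac{4G}\eta\ \text{ everywhere}. \]
The first two bounds and \eqref{eq_trunc} give
\[ \Norm\Delta_2^2\le\frac{4S}\eta+\frac{8C_0bS}{\eta c}\Norm\Delta_2+\frac12\Norm\Delta_2^2 . \]
Since $bS/(\eta c)=\sqrt{zS/\eta}$, point 1 follows. The third bound gives
\begin{equation}\label{eq_omega}
b^2P\omega^2\le4c^2z,\qquad b^2P(F)\le16z .
\end{equation}

For point 2, use the strong convexity of $g$ on $F^c$ and its convexity on $F$. By \eqref{eq_holder} and \eqref{eq_omega},
\[ J\ge\frac\eta8P(\Delta^2\I_{F^c})\ge\frac\eta8\Norm\Delta_2^2\bigl(1-12(16z)^\beta\bigr). \]
It suffices to take $z_0=24^{-1/\beta}/16$.

For point 3, note that $|\phi_c'(u)|=\min(|u|,c)$. By the mean value theorem, $|W|\le Z\chi$, where $\chi=\min\bigl(c,|\phi_c'(Y-s(X))|+\omega\bigr)$. This proves the bound on $P|W|^q$. Moreover, $E[\chi^2\mid X]\le\min(c^2,2v+2\omega^2)$. So \eqref{eq_holder} with $\xi=\omega^2/c^2$ gives
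\[ PW^2\le\min\bigl(c^2,\,2v+24c^2(4z)^\beta\bigr)\le C\sigma_z^2 . \]
Finally, let $q=\infty$, so that $\beta=\frac12$. Then $P|W|^r\le c^{r-2}P(Z^r\chi^2)$. If $z\ge1$, we conclude using $\chi\le c$. If $z<1$, the Cauchy--Schwarz inequality, the bound $(2r)!\le4^r(r!)^2$ and \eqref{eq_omega} give
\[ P(Z^r\chi^2)\le2vPZ^r+2(PZ^{2r})^{1/2}c\Norm\omega_2\le r!\,b^{r-2}\bigl(v+2^{r+2}c^2\sqrt z\bigr). \qedhere\]
\end{proof}

\subsection{Controlling the deviations}
We use two classical inequalities for i.i.d.\ variables $W_1,\dots,W_N$ distributed as $W$, with $\Sigma=\sum_i(W_i-\E W_i)$. Bernstein's inequality \cite[Theorem 2.10]{BLM} states that if $\E|W|^r\le\frac{r!}2\nu\zeta^{r-2}$ for all integers $r\ge2$, then
\[ \Prob\bigl(|\Sigma|>\sqrt{2N\nu x}+\zeta x\bigr)\le2e^{-x}\qquad(x>0). \]
The Fuk--Nagaev inequality \cite[Corollary 1.8]{Nagaev} implies that for $2<q<\infty$,
\[ \Prob(|\Sigma|>y)\le2\exp\Bigl(-\frac{y^2}{CN\,\E W^2}\Bigr)+\frac{CN\,\E|W|^q}{y^q}\qquad(y>0). \]
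For $u\ge0$, let
\[ a(u)=\sqrt{\frac{\Lambda+u}m},\qquad h(u)=\frac{b(\Lambda+u)+\Gamma e^{u/q}}m . \]

\begin{lemma}\label{lem_dev}
Fix a candidate $t'$ and a set $B\subset T^c$ with $|B|\ge m/3$. There is a random variable $U\ge0$, with $\Prob(U>u)\le2e^{-u}$ for all $u\geq0$, such that almost surely, for all candidates $t$,
\begin{equation}\label{eq_dev}
D_B\le C\Norm\Delta_2\bigl(\sigma_z\,a(U)+c\,h(U)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Fix $t$ and $u\ge0$, and use point 3 of Lemma \ref{lem_pair}. If $q=\infty$, apply Bernstein's inequality with $x=\Lambda+u$. If $q<\infty$, apply the Fuk--Nagaev inequality with $y=C\bigl(\sigma_z\sqrt{m(\Lambda+u)}+c\Gamma e^{u/q}\bigr)$ for a large enough $C$. In both cases, \eqref{eq_dev} with $u$ in place of $U$ fails with probability at most $2e^{-\Lambda-u}+e^{-u}/K=2e^{-u}/K$. Let $U$ be the smallest $u\geq0$ for which it holds for all $t$, and take a union bound.
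\end{proof}

From now on, write $a=a(U)$, $h=h(U)$ and $\Theta=b(a+h)/\eta$.

\begin{lemma}\label{lem_mom}
Suppose that $U\ge0$ satisfies $\Prob(U>u)\le6e^{-u}$ for all $u\geq0$, and that $\theta_0\le1$. Then
\[ \E a^4\le C\frac{\Lambda^2}{m^2},\qquad\E h^2\le C\Bigl(\theta_0^2\frac\Lambda m+\frac{\Gamma^2}{m^2}\Bigr),\qquad\E\Theta^2\le C\theta_0^2 . \]
For each $\tau\in(0,1]$ there is $\mu=\mu(q,\tau)$ such that $\mu\theta_0\le1$ implies $\E[\Theta\,\I_{\Theta>\tau}]\le\mu\pi_\mu$.
\end{lemma}
\begin{proof}
We have $\E(\Lambda+U)^2\le C\Lambda^2$ because $\Lambda\ge1$, and $\E e^{2U/q}\le C$ because $q>2$. Together with $b^2\Lambda/m\le\eta^2\theta_0^2$, this gives the three moment bounds.

Let $\alpha_1=ba/\eta$ and $\alpha_2=b\Gamma e^{U/q}/(\eta m)$. Then $\Theta\le\alpha_1+\alpha_1^2+\alpha_2$, so
\[ \Theta\,\I_{\Theta>\tau}\le C_\tau\bigl(\alpha_1^2\,\I_{\alpha_1>\tau/3}+\alpha_2\,\I_{\alpha_2>\tau/3}\bigr) \]
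for a constant $C_\tau$ depending on $\tau$. Put $N=\eta^2m/b^2$, so that $\alpha_1^2=(\Lambda+U)/N$ and $1\le\Lambda\le\theta_0^2N$. If $\theta_0^2\le\tau^2/18$, then $\Prob(\alpha_1^2>y)\le6e^{-Ny/2}$ for all $y\ge\tau^2/9$. Also, $\Prob(\alpha_2>y)\le6\bigl(b\Gamma/(\eta my)\bigr)^q$ for all $y>0$. Integrating these two tails proves the claim.
\end{proof}

The next lemma is deterministic.

\begin{lemma}\label{lem_det}
Suppose that \eqref{eq_dev} holds for the pair $(t,t')$. For $y\in(0,1]$, let
\[ Q_y=\frac1{y\eta}\Bigl[va^2+c^2h^2+c^2a^2\Bigl(\frac{ba}{\eta y}\Bigr)^{p-2}\Bigr]. \]
There is a constant $C_1\ge1$, depending only on $q$, such that
\begin{align}
D_B&\le C_1cM\Theta,\label{eq_crude}\\
D_B&\le C_1\Theta S\quad\text{if }z>z_0,\label{eq_far}\\
D_B&\le(y+C_1\Theta)S+C_1Q_y .\label{eq_all}
\end{align}
\end{lemma}
\begin{proof}
Since $\sigma_z^2\le2c^2$, we have $D_B\le Cc\Norm\Delta_2\,\eta\Theta/b$. By point 1 of Lemma \ref{lem_pair}, $\Norm\Delta_2\le CbM$, and $\Norm\Delta_2\le CbS/(\eta c)$ if $z>z_0$. This gives \eqref{eq_crude} and \eqref{eq_far}, and also \eqref{eq_all} when $z>z_0$.

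If $z\le z_0$, then $\Norm\Delta_2\le C\sqrt{S/\eta}$, so
\[ D_B\le C\sqrt{S/\eta}\,\bigl(\sqrt v\,a+ch\bigr)+C\sqrt{S/\eta}\;c\,z^{\beta/2}a . \]
The first term is at most $yS/2+C(va^2+c^2h^2)/(y\eta)$. Because $S=z\eta c^2/b^2$, the second equals $(\eta c^2/b^2)z^{1-1/p}x$, where $x=Cba/\eta$. Distinguishing whether $x\le\frac y2z^{1/p}$ or not shows that
\[ z^{1-1/p}x\le\tfrac y2z+\bigl(\tfrac2y\bigr)^{p-1}x^p . \]
After multiplication by $\eta c^2/b^2$, the right-hand side is at most $yS/2+CQ_y$.
\end{proof}

\subsection{Conclusion of the proof}
Let $B=T^c$ and $f=\widehat f_{T,B}$. Apply Lemma \ref{lem_dev} with $t'=t_*$, and consider the pair $(f,t_*)$. Since $P_B(\gamma(f)-\gamma(t_*))\le0$,
\begin{equation}\label{eq_basic}
0\le\ell(f)-\ell_*\le D_B .
\end{equation}
Let $\tau=1/(4C_1)$ and $y\le\frac14$. Here $S=(\ell(f)-\ell_*)+2\ell_*$. So \eqref{eq_all} implies that, on the event $\{\Theta\le\tau\}$,
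\begin{equation}\label{eq_good}
\ell(f)-\ell_*\le4(y+C_1\Theta)\ell_*+2C_1Q_y .
\end{equation}
Take $y=\theta/8$. By Lemma \ref{lem_mom}, $4C_1\E\Theta\le\theta/2$ when $\theta\ge\mu\theta_0$ and $\mu$ is large enough. The same lemma and the inequality $\theta_0^2\le(\theta_0/\theta)^{p-2}$ give $\E Q_y\le\frac C\theta R\bigl((\theta_0/\theta)^{p-2}\bigr)$. Hence
\begin{equation}\label{eq_goodE}
\E\bigl[(\ell(f)-\ell_*)\I_{\Theta\le\tau}\bigr]\le\theta\ell_*+\frac C\theta R\bigl((\theta_0/\theta)^{p-2}\bigr).
\end{equation}
On the complementary event, \eqref{eq_basic}, \eqref{eq_crude} and Lemma \ref{lem_mom} give
\[ \E\bigl[(\ell(f)-\ell_*)\I_{\Theta>\tau}\bigr]\le C_1cM\mu\pi_\mu . \]
Add the two bounds, integrate over $D_n^T$ and enlarge $\mu$. This proves Theorem \ref{thm_main}.\qed

\section{Proof of Theorem \ref{thm_sharp}}\label{app_sharp}
We keep the conventions of appendix \ref{app_main}. Again it suffices to treat one $T$, conditionally on $D_n^T$. Let $B=B_T$ and $B'=B_T'$. For $\mu$ large enough, $\mu\theta_0\le1$ forces $m\ge2$, so $|B|=|B'|\ge m/3$. The predictors $f=\widehat f_{T,B}$ and $f'=\widehat f_{T,B'}$ are independent and identically distributed. Below, $\Delta$, $S$, $z$, $J$ and $D_B$ refer to the pair $(f,f')$.

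\paragraph{Replacing the oracle by the second selection.}
As $f'$ does not depend on the data in $B$,
\[ \E\bigl[(P-P_B)(\gamma(f')-\gamma(t_*))\bigr]=0 . \]
Therefore, as in \eqref{eq_basic},
\[ \E\ell(f)-\ell_*\le\E\bigl[(P-P_B)(\gamma(f)-\gamma(t_*))\bigr]=\E D_B . \]
Since $\E\ell(f)=\E\ell(f')$, the definition of $J$ yields
\begin{equation}\label{eq_key}
\E\,\ell\Bigl(\frac{f+f'}2\Bigr)-\ell_*\le\E\bigl[D_B-J\bigr].
\end{equation}

\paragraph{Localization.}
Apply Lemma \ref{lem_dev} three times: to $(t_*,B)$, to $(t_*,B')$, and to $(f',B)$ conditionally on the data in $B'$. Let $U$ be the largest of the three variables obtained. Then $\Prob(U>u)\le6e^{-u}$. Since $a(\cdot)$ and $h(\cdot)$ are increasing, all three instances of \eqref{eq_dev} hold with this $U$.

Let $\tau\le1/(4C_1)$ and $z_*=b^2\ell_*/(\eta c^2)$. On $\{\Theta\le\tau\}$, inequality \eqref{eq_good} with $y=\frac14$ holds for both $f$ and $f'$. On this event $ba/\eta\le1$, so $Q_{1/4}\le Cc^2(a+h)^2/\eta=C\eta c^2\Theta^2/b^2$. It follows that
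\begin{equation}\label{eq_loc}
z\le6z_*+C_2\Theta^2
\end{equation}
for a constant $C_2$. Fix $\tau$ small enough that, in addition, $C_2\tau^2\le z_0/2$.

\paragraph{Bound on $D_B-J$.} There are three cases.
\begin{enumerate}
\item If $\Theta\le\tau$ and $z\le z_0$, then \eqref{eq_dev} and point 2 of Lemma \ref{lem_pair} give
\[ D_B-J\le C\Norm\Delta_2(\sigma_za+ch)-\frac\eta{16}\Norm\Delta_2^2\le\frac C\eta\bigl(\sigma_z^2a^2+c^2h^2\bigr). \]
By \eqref{eq_loc}, $\sigma_z^2\le v+Cc^2\bigl(\min(z_*,1)^\beta+\Theta^{2\beta}\bigr)$.
\item If $\Theta\le\tau$ and $z>z_0$, then \eqref{eq_loc} gives $z\le6z_*+z/2$. Thus $S\le12\ell_*$ and $z_*>z_0/12$. By \eqref{eq_far}, $D_B-J\le12C_1\Theta\,\ell_*\I_{z_*>z_0/12}$.
\item If $\Theta>\tau$, then $D_B-J\le C_1cM\Theta$ by \eqref{eq_crude}.
\end{enumerate}
Since $4\beta\le2$, the Cauchy--Schwarz inequality and Lemma \ref{lem_mom} give $\E[a^2\Theta^{2\beta}]\le C\theta_0^{2\beta}\Lambda/m$. Also $\theta_0^2\le\theta_0^{2\beta}$. Summing the three cases and using Lemma \ref{lem_mom} once more,
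\[ \E[D_B-J]\le CR\bigl(\min(1,z_*+\theta_0^2)^\beta\bigr)+C\theta_0\,\ell_*\I_{z_*>z_0/12}+C_1cM\mu\pi_\mu . \]
The first term is a concave function of $z_*$. Insert this in \eqref{eq_key}, integrate over $D_n^T$ using Jensen's inequality, and enlarge $\mu$.\qed

\section{Proof of Corollary \ref{cor_gauss}}\label{app_gauss}
We keep the notation of appendix \ref{app_main}, but constants may now depend on $u$. Every affine function of $X$ is Gaussian, possibly constant. So \textbf{(Mom)} holds with $q=\infty$ and a numerical $b$. Thus \eqref{eq_goodE} applies, and $\Prob(\Theta>\tau)\le Ce^{-\eta^2m/C}$ by Lemma \ref{lem_mom}. It remains to bound $\ell(f)-\ell_*\le c\Norm{f-t_*}_2$ on $\{\Theta>\tau\}$ without using $M$.

For the $k$ such that $\Norm{t_k-t_*}_2>0$, let $Z_k=|t_k-t_*|/\Norm{t_k-t_*}_2$, and let $H=\min_kP_BZ_k$. (If there is no such $k$, there is nothing to prove.) From $c|x|-c^2/2\le\phi_c(x)\le c|x|$ and the definition of $f$, we get $P_B|Y-f|\le P_B|Y-t_*|+c/2$. Hence
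\[ \Norm{f-t_*}_2\le H^{-1}\bigl(2P_B|Y-t_*|+c/2\bigr). \]

A Gaussian variable with second moment $1$ either has standard deviation at least $\frac12$, or has mean at least $\frac{\sqrt3}2$ in absolute value. In both cases its law restricted to $[-\frac14,\frac14]$ has a density bounded by a numerical constant. So $P(Z_k\le y)\le Cy$ for all $y>0$. If $P_BZ_k\le y$, at least half of the $Z_k(X_i)$, $i\in B$, are at most $2y$. As $K\le e^m$, a union bound gives $\Prob(H\le y)\le(Cy)^{m/2}$. Let $r=2(1+u)/u$. For $\mu$ large enough we have $m\ge4r$, and then $\E H^{-r}\le C$.

Next, $c\Norm{Y-t_*}_{L^1}-c^2/2\le E\phi_c(Y-t_*(X))\le\ell_*+c\Norm{Y-y_0}_{L^1}$. Since $\Norm{t_*-y_0}_2\le C\Norm{t_*-y_0}_1$, the triangle inequality yields
\[ \Norm{Y-t_*}_{L^{1+u}}\le C\bigl(\Norm{Y-y_0}_{L^{1+u}}+c+\ell_*/c\bigr). \]
H\"older's inequality with exponents $(1+u,r,r)$ now gives
\[ \E\bigl[(\ell(f)-\ell_*)\I_{\Theta>\tau}\bigr]\le C\bigl(c\Norm{Y-y_0}_{L^{1+u}}+c^2+\ell_*\bigr)e^{-\eta^2m/C}. \]
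For $\mu$ large enough, the coefficient of $\ell_*$ is at most $C/(\eta\sqrt m)\le\theta/2$. Add \eqref{eq_goodE} with $\theta/2$ in place of $\theta$, and integrate over $D_n^T$.\qed

\section{Lower bounds}
By conditioning, we may assume that $\cT$ is deterministic.

\subsection{Proof of Theorem \ref{thm_lower}}\label{app_lower}
Let $\delta\in(0,1]$ be a small constant and $\mu\geq 3$ a large one, both to be chosen depending on $\lambda$. Put $\sigma=\sqrt v$, $\bar\sigma=\sigma/\sqrt\eta$ and $w=n_v/(2d)$, so that $\bar\sigma/\sqrt w=\sqrt2A$. The assumption on $\rho$ implies
\begin{equation}\label{eq_range}
\frac{2\bar\sigma}{\sqrt w}\le\rho\le\bar\sigma,\qquad w\ge\mu^2 .
\end{equation}

\paragraph{The distribution.}
Let $X$ be uniform on the canonical basis of $\R^{2d}$, whose elements we call $x_1,\dots,x_d,x_1',\dots,x_d'$. Every function of $X$ is then linear. Let $\varepsilon\in\{-1,0,1\}$ be symmetric and independent of $X$. If $X=x_j'$, set $Y=0$. If $X=x_j$, set
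\begin{itemize}
\item $Y=\sigma\varepsilon$, with $P(\varepsilon=0)=0$, in the case $\eta=1$;
\item $Y=2c\varepsilon$, with $P(\varepsilon=0)=\eta$, in the case $\eta\le\frac12$.
\end{itemize}
Then $s=0$, and $\eta$ and $v$ are admissible parameters. In both cases, when $X=x_j$ and $|u|\le c/2$,
\[ \phi_c(Y-u)-\phi_c(Y)=-\sigma\varepsilon u+\tfrac{u^2}2\,\I_{|Y|\le c/2}. \]
So if $|t(x_j)|\le c/2$ and $|t(x_j')|\le c$ for all $j$,
\begin{equation}\label{eq_risk}
\ell(t)=\frac1{4d}\sum_{j=1}^d\bigl(\eta\,t(x_j)^2+t(x_j')^2\bigr).
\end{equation}

\paragraph{The rules.}
For $B\subset\{1,\dots,n\}$, let $S_j^B=\sum_{i\in B}\varepsilon_i\I_{X_i=x_j}$ and $N_j^B=\sum_{i\in B}\I_{X_i=x_j'}$. Let $\zeta_j^T$ be the projection of $\delta\bar\sigma S_j^T/w$ on $[-\rho,\rho]$. The rules are indexed by $e\in\{-1,1\}^d$. Given $D_n^T$, rule $e$ returns
\[ t_e(x_j)=e_j\,\delta\rho/\sqrt\eta,\qquad t_e(x_j')=\rho-e_j\zeta_j^T . \]
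Formula \eqref{eq_risk} applies to these predictors and to their averages, and $M\le2c$. For $e\ne e'$, we have $|t_e-t_{e'}|\le2\rho/\sqrt\eta$ and $\Norm{t_e-t_{e'}}_2\ge2\delta\rho/\sqrt{2d\eta}$. So \textbf{(Mom)} holds with $q=\infty$ and $b=\sqrt{2d}/\delta$. The oracle has excess risk
\[ \ell_*=\frac1{4d}\sum_j\bigl(\delta^2\rho^2+(\rho-|\zeta_j^T|)^2\bigr)\le\frac{\rho^2}2 . \]

\paragraph{The risk of Agghoo.}
Up to terms which do not depend on $e$, the validation loss of $t_e$ is $-\rho\sum_je_j\bigl(\delta\bar\sigma S_j^{T^c}+\zeta_j^TN_j^{T^c}\bigr)$. Let $\hat e^T$ be the selected index, and let $S_j=S_j^T+S_j^{T^c}$, which does not depend on $T$. When the projection defining $\zeta_j^T$ is inactive, $\hat e_j^T$ is the sign of
\begin{equation}\label{eq_sign}
S_j^{T^c}+S_j^TN_j^{T^c}/w=S_j+S_j^T\bigl(N_j^{T^c}/w-1\bigr),
\end{equation}
provided this is not zero. Let $e_j^\circ$ be the sign of $S_j$, with $e_j^\circ=1$ if $S_j=0$. Let $F_j$ be the fraction of $T\in\cT$ with $\hat e_j^T\ne e_j^\circ$. Then
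\[ \eta\,\fag(x_j)^2=\delta^2\rho^2(1-2F_j)^2\ge\delta^2\rho^2(1-4F_j),\qquad\fag(x_j')^2\ge\rho^2-\frac{2\rho}V\sum_{T\in\cT}\hat e_j^T\zeta_j^T . \]
By \eqref{eq_risk}, $4\bigl(\E\ell(\fag)-\E\ell_*\bigr)$ is at least the average over $j$ and $T$ of
\begin{equation}\label{eq_three}
2\rho\,\E\bigl[|\zeta_j^T|-\hat e_j^T\zeta_j^T\bigr]-\E\bigl[(\zeta_j^T)^2\bigr]-4\delta^2\rho^2\,\Prob(\hat e_j^T\ne e_j^\circ).
\end{equation}
We bound these three terms for fixed $j$ and $T$. Drop the index $j$, and write $\zeta=\zeta_j^T$, $\hat e=\hat e_j^T$ and $N=N_j^{T^c}$. The variance of $S^T$ lies in $[w/2,\lambda w]$ and that of $S^{T^c}$ in $[w/2,w]$. The variable $N$ has mean $w$ and variance at most $w$.

\paragraph{First term.}
The summands of $S^T$ and $S^{T^c}$ are centered and take values in $\{-1,0,1\}$. By the Berry--Esseen theorem, the distribution functions of these sums are within $\sqrt{2/w}$ of those of the Gaussian variables with the same mean and variance. Also, $\Prob(N>2w)\le1/w$, and $S^T$ is independent of $(S^{T^c},N)$. So for $\mu$ large enough, the event
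\[ \sqrt w\le S^T\le2\sqrt w,\qquad S^{T^c}<-4\sqrt w,\qquad N\le2w \]
has probability at least some $p_\lambda>0$ depending only on $\lambda$. On this event the projection is inactive by \eqref{eq_range}, $\zeta\ge\delta\bar\sigma/\sqrt w$, and $\hat e=-1$ by \eqref{eq_sign}. Since $|\zeta|-\hat e\zeta$ is never negative, the first term of \eqref{eq_three} is at least $4p_\lambda\delta\rho\bar\sigma/\sqrt w$.

\paragraph{Second term.}
By \eqref{eq_range}, $\E\zeta^2\le\lambda\delta^2\bar\sigma^2/w\le\lambda\delta^2\rho\bar\sigma/\sqrt w$.

\paragraph{Third term.}
By Chebyshev's inequality and \eqref{eq_range}, the projection is active with probability at most $\lambda\bar\sigma^2/(w\rho^2)\le\lambda\bar\sigma/(\rho\sqrt w)$. When it is inactive, \eqref{eq_sign} shows that $\hat e\ne e^\circ$ requires
\[ |S^{T^c}+S^T|\le\xi,\qquad\text{where }\xi=|S^T|\,|N/w-1| . \]
By independence, $\E\xi\le\sqrt\lambda$. Condition on $D_n^T$ and on $(X_i,|\varepsilon_i|)_{i\in T^c}$. This fixes $S^T$ and $\xi$, and $S^{T^c}$ becomes a sum of $N'$ independent random signs. Such a sum has atoms of mass at most $1/\sqrt{N'}$, spaced by $2$. So it falls in a given interval of length $2\xi$ with probability at most $(\xi+1)/\sqrt{N'}$. The variable $N'$ is binomial with mean at least $w/2$, so $\Prob(N'<w/4)\le8/w$. Using $\rho\le\bar\sigma$, we obtain
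\[ \Prob(\hat e\ne e^\circ)\le\frac{\lambda\bar\sigma}{\rho\sqrt w}+\frac8w+\frac{2(\sqrt\lambda+1)}{\sqrt w}\le\frac{13\lambda\bar\sigma}{\rho\sqrt w}. \]

Altogether, \eqref{eq_three} is at least $(4p_\lambda\delta-53\lambda\delta^2)\rho\bar\sigma/\sqrt w$. Choose $\delta=p_\lambda/(53\lambda)$, and then enlarge $\mu$ so that $\mu\ge\sqrt2/\delta$ and $\mu\ge1/(p_\lambda\delta)$. This proves \eqref{eq_lower}.\qed

\subsection{Proof of Proposition \ref{prop_terms}}\label{app_terms}
The rules in both examples ignore their training data. Let $F$ be the fraction of splits on which the zero predictor is not selected.

\paragraph{Point 1.}
Let $Y=0$ and let $X$ be Bernoulli with parameter $b^{-2}$. Take $t_1(x)=Mb^2x$ and $t_2=0$. Then \textbf{(Mom)} holds with $q=\infty$, and the diameter is $M$. The hold-out selects $t_1$ when all validation covariates are zero, so $\E F=(1-b^{-2})^{n_v}$. Finally, $\ell(\fag)=b^{-2}\phi_c(FMb^2)\ge cMF-c^2/2$.

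\paragraph{Point 2.}
Let $N=K-1$ and $\rho=ch/n_v\le c$. Let $X\in\R^N$ have i.i.d.\ symmetric coordinates, whose modulus is $h$ with probability $1/(Nn_v)$ and $1$ otherwise. Take $t_k(x)=\rho(1+x_k)$ for $k\le N$, and $t_K=0$. The difference of two distinct candidates has $L^2$ norm at least $\sqrt2\rho$ and $L^q$ norm at most $4\rho$. So \textbf{(Mom)} holds with $b^{q-2}=3^q$.

Let $H=c+\rho(1+h)$. Independently of $X$, let $Y$ equal $0$, $H$ and $-H$ with probabilities $\frac12$, $\frac14$ and $\frac14$. Then $s=0$ and $\eta=\frac12$. For $|u|\le\rho(1+h)$, we have $\phi_c(\pm H-u)-\phi_c(\pm H)=\mp cu$. Thus $\ell(t)=\frac12E\phi_c(t(X))$ for every average $t$ of candidates. By Jensen's inequality,
\[ \ell(\fag)\ge\tfrac12\phi_c(\rho F)=\rho^2F^2/4 . \]

Fix $T$. Consider the event that exactly one of the $Nn_v$ validation coordinates has modulus $h$, that this coordinate, say $X_{i,k}$, is positive, and that $Y_i=H$. Its probability is $\frac18\bigl(1-\frac1{Nn_v}\bigr)^{Nn_v-1}\ge\frac1{8e}$. Condition on this event and on $(i,k)$, and consider the validation loss of $t_k$ minus that of $t_K$. Observation $i$ contributes $-c\rho(1+h)$. The other contributions are independent, have mean at most $\rho^2/2$, and are bounded by $2c\rho$ in absolute value. By Chebyshev's inequality, with probability at least $\frac34$ their sum is at most
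\[ n_v\rho^2/2+4c\rho\sqrt{n_v}\le c\rho h , \]
and then $t_K$ is not selected. Hence $\E F\ge3/(32e)$, and $\E\ell(\fag)\ge\rho^2(\E F)^2/4\ge10^{-4}\rho^2$.\qed

\end{document}
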